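\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stochastic Volterra equations and the Poisson formula]
{Path regularity for stochastic Volterra equations \\ via the Poisson formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schnaubelt and Veraar on c\`adl\`ag and continuous solutions of
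stochastic Volterra equations whose operator has a bounded $H^\infty$-calculus. After a change of the scalar
product, the Poisson formula for a half-plane yields an explicit dilation. Both the resolvent and the regular
version of the solution are read off from it. The argument does not require the kernel to be $1$-regular.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the paths of the solution to
\begin{equation}\label{eq:Volterra}
u(t) = u_0+\int_0^t a(t-s) Au(s)\, ds + L(t), \qquad t\geq 0,
\end{equation}
where $a$ is a scalar kernel, $A$ is an operator on a Hilbert space $X$, and $L$ is a local $L^2$-martingale in $X$.
One wants to know whether $u$ is c\`adl\`ag (or continuous) if $L$ is. The solution is the stochastic convolution
of $L$ with the \emph{resolvent} $S$ of the deterministic problem. In general it is not a local martingale, so that
the answer does not follow from the properties of stochastic integrals alone.

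For contraction semigroups, Hausenblas and Seidler \cite{HS01,HS08} overcame this difficulty by dilating the semigroup
to a group, which separates the variables $t$ and $s$ in $S(t-s)$. Peszat and Zabczyk \cite{PZ14} carried the method
over to \eqref{eq:Volterra} with self-adjoint $A$. In Theorem~3.3 of \cite{SV17}, Schnaubelt and Veraar then treated
operators which have a bounded $H^\infty$-calculus after a shift.

Their proof, which is the only one known to us, starts from a family of scalar Volterra equations. It shows that the
solutions depend holomorphically on the parameter, bounds them by a Laplace inversion theorem from \cite{Pruss93}, and
inserts $A$ through the functional calculus. A dilation of $A$ from \cite{KW04} gives strong continuity and the
resolvent equation. Combined with Bochner's criterion, it also gives positive definiteness. Finally, Na{\u\i}mark's
theorem provides a second dilation, to which the argument of Hausenblas and Seidler applies.

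We replace this chain by one formula. Suppose for the moment that no shift is needed. In a suitable scalar product,
the prospective Laplace transform $G(\lambda)=(\lambda-\lambda\hat a(\lambda)A)^{-1}$ of $S$ has a nonnegative real
part. For large $w$ we can therefore \emph{define}
\[
(Jx)(\xi)=\Big(\frac{G(w+i\xi)+G(w+i\xi)^*}{2\pi}\Big)^{1/2}x, \qquad S(t)=J^*e^{(w+i\xi)t}J.
\]
The scalar Poisson formula shows that $J:X\to L^2(\R;X)$ is an isometry and that $\hat S=G$. So $S$ is the resolvent,
and it is strongly continuous and dilated by construction. None of the steps listed in the previous paragraph is needed.
Since no Laplace inversion has to be estimated, we can also drop the assumption of $1$-regularity made in \cite{SV17}.
The $H^\infty$-calculus enters only through McIntosh's square function estimate. All other tools are basic facts
on semigroups, Laplace transforms and stochastic integrals.

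The ingredients have a long history, and our contribution is to combine them. The change of scalar product in
Lemma~\ref{lem:norm} is a known result going back to Grabowski and Callier \cite{GC96} and Le~Merdy \cite{LM98},
see also Section~7.3 of \cite{Haase06} and Section~11 of \cite{KW04}. Proposition~\ref{prop:dilation} is an elementary
case of the classical representation of operator-valued Herglotz functions as compressed resolvents,
cf.\ \cite{GKMT01}. Figotin and Schenker \cite{FS05} used this representation to embed dissipative systems with memory
into conservative ones, and existence theorems for resolvents under positivity conditions are found in Chapter~6 of
\cite{Pruss93}. We prove both auxiliary results below. The removal of the shift by a convolution is an idea from
\cite{SV17}, and the passage from the dilation to the paths is that of \cite{HS01,HS08,PZ14}.

For $a=1$, maximal estimates were derived from the $H^\infty$-calculus in \cite{Sei10,VW11}, and directly from square
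functions in Proposition~2.1 of \cite{VvW26}. Theorem~1.2 of the latter paper shows that sectoriality alone does not
imply path continuity.

\section{Preliminaries}

Throughout, $X$ is a separable complex Hilbert space. We adopt the conventions of \cite{SV17}.

\subsection{Volterra equations}
We write $b*f(t)=\int_0^t b(t-s)f(s)\,ds$, and $\hat f$ is the Laplace transform of $f$. For operator-valued functions
these integrals are taken in the strong sense. Recall that $b*f$ is continuous and vanishes at $0$ if
$b\in L^1_{\rm loc}(\R_+)$ and $f\in L^\infty_{\rm loc}(\R_+;X)$. For a closed, densely defined operator $A$ and
$a\in L^1_{\rm loc}(\R_+)$, the deterministic counterpart of \eqref{eq:Volterra} is
\begin{equation}\label{eq:det}
u=f+a*Au.
\end{equation}

\begin{definition}\label{def:res}
A \emph{resolvent} for \eqref{eq:det} is a strongly continuous map $S:\R_+\to\calL(X)$ with $S(0)=I$ such that for
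all $x\in D(A)$ and $t\ge0$ we have
\begin{enumerate}[\rm (i)]
\item $S(t)x\in D(A)$ and $AS(t)x=S(t)Ax$,
\item $S(t)x=x+(a*SAx)(t)$.
\end{enumerate}
\end{definition}

\subsection{Functional calculus}
Let $\Sigma_\phi=\{z\in\C\setminus\{0\}:|\arg z|<\phi\}$. A closed, densely defined and injective operator $B$ is
\emph{sectorial of angle $\phi$} if $\lambda(\lambda-B)^{-1}$ exists and is uniformly bounded for
$\lambda\in\Sigma_{\pi-\phi}$. The infimum of these angles is denoted by $\phi_B$. If $\phi_B<\pi/2$, then $B$
generates a holomorphic semigroup $e^{zB}$ on $\Sigma_{\pi/2-\phi_B}$, and for each $z$ in this sector
$(e^{tzB})_{t\ge0}$ is a $C_0$-semigroup with generator $zB$.

The space $H_0^\infty(\Sigma_\eta)$ consists of the holomorphic functions on $\Sigma_\eta$ satisfying
$|\psi(\mu)|\le C\min\{|\mu|^\varepsilon,|\mu|^{-\varepsilon}\}$ for some $C,\varepsilon>0$. For
$\eta\in(\phi_B,\pi)$, the Cauchy integral defines an algebra homomorphism $\psi\mapsto\psi(-B)$ from this space to
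$\calL(X)$. If it is bounded with respect to the supremum norm for some $\eta$, then $-B$ is said to have a
\emph{bounded $H^\infty$-calculus}. In this case McIntosh's theorem says that
\begin{equation}\label{eq:square}
\int_0^\infty\|\psi(-tB)x\|^2\,\frac{dt}{t}\eqsim\|x\|^2,\qquad x\in X,
\end{equation}
for every $\eta\in(\phi_B,\pi)$ and every nonzero $\psi\in H_0^\infty(\Sigma_\eta)$, see \cite{Mc86} or
Theorem~7.3.1 of \cite{Haase06}. Here $\eqsim$ stands for a two-sided estimate with constants independent of $x$.

\begin{lemma}\label{lem:norm}
Let $B$ be sectorial, let $-B$ have a bounded $H^\infty$-calculus, and let $0<\theta<\pi/2-\phi_B$. Then $X$ has an
equivalent Hilbert norm in which $zB$ generates a contraction semigroup for every $z\in\Sigma_\theta$.
\end{lemma}

\begin{proof}
Integrating with respect to area, we set
\[\|x\|_*^2=\int_{\Sigma_\theta}\|Be^{\zeta B}x\|^2\,d^2\zeta.\]
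The functions $\psi_\pm(\mu)=\mu^{1/2}\exp(-e^{\pm i\theta}\mu)$ belong to $H_0^\infty(\Sigma_\eta)$ for
$\phi_B<\eta<\pi/2-\theta$. Substituting $\zeta=se^{i\theta}+te^{-i\theta}$ and using \eqref{eq:square} twice, we get
\[\|x\|_*^2=\sin(2\theta)\int_0^\infty\!\!\int_0^\infty
   \|\psi_+(-sB)\psi_-(-tB)x\|^2\,\frac{ds}{s}\,\frac{dt}{t}\eqsim\|x\|^2.\]
So $\|\cdot\|_*$ is an equivalent Hilbert norm. If $z\in\Sigma_\theta$, then replacing $x$ by $e^{zB}x$ shrinks the
domain of integration from $\Sigma_\theta$ to $z+\Sigma_\theta$. Hence $\|e^{zB}x\|_*\le\|x\|_*$.
\end{proof}

\section{The main result}

We work on a complete probability space $\Omega$ whose filtration $(\mathcal F_t)_{t\ge0}$ fulfills the usual
conditions. Let $u_0:\Omega\to X$ be $\mathcal F_0$-measurable and let $L$ be a c\`adl\`ag local $L^2$-martingale
in $X$. As in \cite{SV17}, we absorb $L(0)$ into $u_0$, so that $L(0)=0$.

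\begin{definition}
A \emph{weak solution} of \eqref{eq:Volterra} is a measurable process $u$ with paths in $L^1_{\rm loc}(\R_+;X)$
almost surely such that, for each $t\ge0$ and $y\in D(A^*)$,
\begin{equation}\label{eq:weak}
\lb u(t),y\rb=\lb u_0+L(t),y\rb+\int_0^t a(t-s)\lb u(s),A^*y\rb\,ds\qquad\text{a.s.}
\end{equation}
\end{definition}

We use the following standard facts on stochastic integrals, see \cite{MP80}. If $Y$ is a separable Hilbert space and
$F:\R_+\to\calL(X,Y)$ is strongly continuous, then $\int_0^\cdot F(s)\,dL(s)$ has a c\`adl\`ag version, which is
continuous if $L$ is. The integral is linear in $F$ and commutes with bounded operators. For $Y=X$ we abbreviate
\[Z_F(t)=F(t)u_0+\int_0^t F(t-s)\,dL(s).\]
If $v$ is a c\`adl\`ag modification of $Z_F$ and $b\in L^1_{\rm loc}(\R_+)$, the stochastic Fubini theorem gives
\begin{equation}\label{eq:Fubini}
b*v(t)=Z_{b*F}(t)\qquad\text{a.s., for each }t\ge0.
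\end{equation}
(Indeed, the terms with $u_0$ agree. After localization, $h\mapsto\int_0^t\lb dL(s),h(s)\rb$ maps $L^2((0,t],\nu;X)$
boundedly into $L^2(\Omega)$, where $\nu((0,s])=\E\|L(s)\|^2$. It thus commutes with the Bochner integral
$\int_0^t h_\tau\,d\tau$ of the functions $h_\tau(s)=\mathbf 1_{\{s\le\tau\}}(b(t-\tau)F(\tau-s))^*y$, for any $y\in X$.)

\begin{theorem}\label{thm:main}
Suppose that $A$ and $a$ have the following properties.
\begin{enumerate}[\rm (1)]
\item For some $\rho\in\R$, the operator $B=A-\rho$ is sectorial with $\phi_B<\pi/2$, and $-B$ has a bounded
$H^\infty$-calculus.
\item The function $t\mapsto e^{-w_0t}a(t)$ belongs to $L^1(\R_+)$ for some $w_0\in\R$.
\item There are $\sigma\in(0,\pi/2-\phi_B)$ and $w_1\ge w_0$ such that $\lambda\hat a(\lambda)\in\Sigma_\sigma$
whenever $\Re\lambda>w_1$.
\end{enumerate}
Then \eqref{eq:det} has a resolvent $S$. The process
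\[Z_S(t)=S(t)u_0+\int_0^t S(t-s)\,dL(s),\qquad t\ge0,\]
has a modification $u$ whose paths are almost surely c\`adl\`ag, and continuous if those of $L$ are.
Up to modification, $u$ is the unique weak solution of \eqref{eq:Volterra}.
\end{theorem}

This statement contains Theorem~3.3 of \cite{SV17}, which has the same conclusion and two further hypotheses on a
right half-plane. The first one is $\hat a(\lambda)\in\Sigma_{\pi-\phi}$ for some $\phi>\phi_B$, and it follows
from (3) with $\phi=\pi/2-\sigma$. The second one is the \emph{$1$-regularity}
$|\lambda\hat a'(\lambda)|\le c\,|\hat a(\lambda)|$, which is a true restriction by Example~\ref{ex:delay}.

The next proposition supplies the dilation. For a fixed $w>0$, we define the $C_0$-group $U$ on $L^2(\R;X)$ by
\[(U(t)f)(\xi)=e^{(w+i\xi)t}f(\xi),\qquad t,\xi\in\R.\]

\begin{proposition}\label{prop:dilation}
Let $G:\{\Re\lambda\ge w\}\to\calL(X)$ be bounded, continuous, and holomorphic in the interior. For all $x\in X$,
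assume that $\Re\lb G(\lambda)x,x\rb\ge0$ on this half-plane and that $\lambda G(\lambda)x\to x$ as
$\lambda\to+\infty$ along $\R$. Then there is a linear isometry $J:X\to L^2(\R;X)$ such that
\[G(\lambda)x=\int_0^\infty e^{-\lambda t}J^*U(t)Jx\,dt,\qquad \Re\lambda>w,\ x\in X.\]
\end{proposition}

\begin{proof}
The operators $W(\xi)=\frac1{2\pi}\big(G(w+i\xi)+G(w+i\xi)^*\big)$ are nonnegative and depend continuously on $\xi$.
Put $(Jx)(\xi)=W(\xi)^{1/2}x$ and $g(z)=\lb G(w+z)x,x\rb$. The bounded harmonic function $\Re g$ on the right
half-plane has the continuous boundary values $\Re g(i\xi)=\pi\|(Jx)(\xi)\|^2$. The Poisson formula thus reads
\begin{equation}\label{eq:Poisson}
\Re g(z)=\int_\R\Re\Big(\frac1{z-i\xi}\Big)\,\|(Jx)(\xi)\|^2\,d\xi,\qquad\Re z>0.
\end{equation}
By monotone convergence it follows that
\[\|x\|^2=\lim_{n\to\infty}n\Re g(n)=\lim_{n\to\infty}\int_\R\frac{n^2}{n^2+\xi^2}\,\|(Jx)(\xi)\|^2\,d\xi
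  =\|Jx\|_{L^2(\R;X)}^2.\]
So $J$ is an isometry, and Fubini's theorem gives
\[\int_0^\infty e^{-(w+z)t}\lb J^*U(t)Jx,x\rb\,dt=\int_\R\frac{\|(Jx)(\xi)\|^2}{z-i\xi}\,d\xi,\qquad\Re z>0.\]
This holomorphic function of $z$ has the same real part as $g$ by \eqref{eq:Poisson}, and both functions tend to $0$
as $z\to+\infty$. Hence they coincide, and polarization finishes the proof.
\end{proof}

We apply the proposition to the shifted equation in Step~1. Steps~2 and 3 then give formulas for the resolvent and
for the regular modification. Step~4 is the routine identification of weak solutions (cf.\ Proposition~2 of
\cite{PZ14}), which we include to keep the proof self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Step 1: The dilation.}
Fix $\theta\in(\sigma,\pi/2-\phi_B)$. In this step, $X$ carries the scalar product from Lemma~\ref{lem:norm}.
Take $w>\max\{w_1,0\}$ so large that
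\[|\rho|\int_0^\infty e^{-wt}|a(t)|\,dt<\sin(\theta-\sigma).\]
Then the series $r=\sum_{n\ge1}(\rho a)^{*n}$ converges in $L^1(\R_+,e^{-wt}dt)$. For $\Re\lambda\ge w$ we have
$1+\hat r(\lambda)=(1-\rho\hat a(\lambda))^{-1}\in\Sigma_{\theta-\sigma}$, and therefore
\[k(\lambda):=(1+\hat r(\lambda))\,\lambda\hat a(\lambda)\in\Sigma_\theta.\]
So $k(\lambda)B$ generates a contraction semigroup. Consequently,
\[G(\lambda):=(\lambda-k(\lambda)B)^{-1}=k(\lambda)^{-1}\big(\lambda/k(\lambda)-B\big)^{-1}\]
exists and satisfies $\|G(\lambda)\|\le1/\Re\lambda$. The second expression shows that $G$ is continuous for
$\Re\lambda\ge w$ and holomorphic in the interior. For $y=G(\lambda)x$, dissipativity yields
\[\Re\lb G(\lambda)x,x\rb=\Re\lb y,\lambda y-k(\lambda)By\rb\ge0.\]
If $x\in D(B)$ and $\lambda\to+\infty$, then
\[\|\lambda G(\lambda)x-x\|=\|k(\lambda)G(\lambda)Bx\|\le|(1+\hat r(\lambda))\hat a(\lambda)|\,\|Bx\|\longrightarrow0.\]
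Since $\|\lambda G(\lambda)\|\le1$ for real $\lambda\ge w$, the convergence extends to all $x\in X$.
Proposition~\ref{prop:dilation} now provides bounded operators $J$ and $P:=J^*$ with $PJ=I$ such that
$T(t):=PU(t)J$ has the Laplace transform $G$. These properties persist when we return to the original scalar product.

\smallskip
{\em Step 2: The resolvent.}
Set $S=T+r*T$. This family is strongly continuous with $S(0)=I$ and $\|S(t)\|\le Ce^{wt}$. Because of
$\lambda-k(\lambda)B=(1+\hat r(\lambda))\,\lambda\,(I-\hat a(\lambda)A)$, its Laplace transform is
\[\hat S(\lambda)=(1+\hat r(\lambda))G(\lambda)=\lambda^{-1}(I-\hat a(\lambda)A)^{-1},\qquad\Re\lambda>w.\]
Thus $\hat S(\lambda)$ commutes with $R:=(\rho+1-A)^{-1}$, and
$\hat S(\lambda)x=\lambda^{-1}x+\hat a(\lambda)\hat S(\lambda)Ax$ for $x\in D(A)$. By the uniqueness theorem for
Laplace transforms, $S(t)$ commutes with $R$ and $Sx=x+a*SAx$. These are properties (i) and (ii) in
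Definition~\ref{def:res}.

\smallskip
{\em Step 3: The paths.}
As $T(t-s)=PU(t)U(-s)J$, the process
\[v(t)=PU(t)\Big(Ju_0+\int_0^tU(-s)J\,dL(s)\Big)\]
is a modification of $Z_T$. It is c\`adl\`ag (or continuous) along with $L$, since this is true for the stochastic
integral and $(t,f)\mapsto U(t)f$ is continuous. The paths of $r*v$ are continuous. Hence $u=v+r*v$ has the asserted
path properties, and \eqref{eq:Fubini} shows that $u$ is a modification of $Z_T+Z_{r*T}=Z_S$.

\smallskip
{\em Step 4: Weak solutions.}
Let $y\in D(A^*)$. Step~2 implies that
\[\lb S(t)x,y\rb=\lb x,y\rb+\lb(a*S)(t)x,A^*y\rb\]
for $x\in D(A)$, and then by density for all $x\in X$. Inserting this identity into the definition of $Z_S$, we obtain
\[\lb Z_S(t),y\rb=\lb u_0+L(t),y\rb+\lb Z_{a*S}(t),A^*y\rb\qquad\text{a.s.}\]
Since $Z_{a*S}(t)=a*u(t)$ a.s.\ by \eqref{eq:Fubini}, the process $u$ is a weak solution.

Let $f$ be the difference of two weak solutions. We use \eqref{eq:weak} with $y=R^*x$, where $x$ runs through a
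countable dense subset of $X$. By Fubini's theorem, almost every path satisfies $Rf=a*ARf$ a.e.\ on $\R_+$.
Property (ii) of the resolvent then yields
\[1*Rf=S*(Rf-a*ARf)=0.\]
So almost every path of $f$ vanishes a.e. Going back to \eqref{eq:weak}, we conclude that $f(t)=0$ a.s.\ for each
$t\ge0$, because the chosen vectors $y$ are dense in $X$.
\end{proof}

\begin{remark}
The same argument covers the borderline case $\sigma=\pi/2$ for self-adjoint operators, which is treated in
\cite{PZ14} but excluded in \cite{SV17}. Let $A$ be self-adjoint and nonpositive, and let $a\ne0$ satisfy (2) and
$\Re(\lambda\hat a(\lambda))\ge0$ for $\Re\lambda>w_1$. An example is $a(t)=t$. By the open mapping theorem,
$k(\lambda)=\lambda\hat a(\lambda)$ has no zeros in this half-plane. By the spectral theorem, $k(\lambda)A$ generates
a contraction semigroup. Steps~1--4 thus apply with $\rho=0$, $r=0$ and the given scalar product.
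\end{remark}

\section{Applications}

Theorem~\ref{thm:main} applies to the fractional and Kelvin--Voigt kernels and to the elliptic operators treated in
Section~4 of \cite{SV17}. We add a kernel which does not meet the assumptions of that paper.

\begin{example}\label{ex:delay}
Let $A$ satisfy (1), and let $a=1+\gamma\mathbf 1_{[1,\infty)}$ with $\gamma\in\R\setminus\{0\}$. Then
\eqref{eq:Volterra} is the integrated form of the delay equation
\[du(t)=\big(Au(t)+\gamma Au(t-1)\big)\,dt+dL(t),\qquad u(0)=u_0,\quad u=0\ \text{ on }[-1,0).\]
The function $\lambda\hat a(\lambda)=1+\gamma e^{-\lambda}$ tends to $1$ uniformly as $\Re\lambda\to\infty$. Hence
(2) and (3) hold, and the weak solution has a c\`adl\`ag (or continuous) modification. On the other hand,
\[\frac{\lambda\hat a'(\lambda)}{\hat a(\lambda)}=-1-\frac{\gamma\lambda e^{-\lambda}}{1+\gamma e^{-\lambda}}\]
is unbounded on every right half-plane, so that $a$ is not $1$-regular.
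\end{example}

\end{document}
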